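\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{An elementary proof of the oracle inequality\\ for the Rank Selection Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequality of Bunea, She and Wegkamp for rank
penalized least squares in multivariate response regression. The error is bounded on
one unit vector at a time, as for scalar hard thresholding, and then summed over a
suitable orthonormal basis. The only tools are Pythagoras' theorem, the triangle
inequality for vectors and a dimension count.

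The argument covers the full range of the tuning parameter and improves both constants.
The constant in front of the approximation error is the best possible, and it equals one
as soon as the threshold is at least twice the noise level. Consistent estimation of the
effective rank follows from the same two estimates.
\end{abstract}

\section{Introduction}

This note concerns the multivariate response regression model
\[ Y=XA+E, \]
in which the $m\times n$ matrix $Y$ and the $m\times p$ design $X$ are observed, the
$p\times n$ matrix $A$ is unknown, and $E$ is noise. We write $r(B)$ for the rank of a
matrix $B$, $\|B\|_F$ for its Frobenius norm and $d_1(B)\ge d_2(B)\ge\cdots$ for its
singular values, padded with zeros. The orthogonal projection onto the column space of
$X$ is $P$.

Least squares under a rank constraint goes back to Anderson (1951) and Izenman (1975).
To choose the rank from the data, Bunea, She and Wegkamp (2011), hereafter BSW,
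introduced the Rank Selection Criterion (RSC): for a given $\mu>0$, take
\begin{equation}\label{rsc}
\wh A\in\mathop{\rm arg\,min}_{B\in\RR^{p\times n}}
\left\{\|Y-XB\|_F^2+\mu\, r(B)\right\}.
\end{equation}
Their main result, Theorem 7, is an oracle inequality with no condition on $X$ or $A$.
For $\theta>0$ and $c(\theta)=1+2/\theta$, it states that on the event
$(1+\theta)d_1^2(PE)\le\mu$,
\begin{equation}\label{bsw}
\|X\wh A-XA\|_F^2\le c^2(\theta)\|XB-XA\|_F^2+2c(\theta)\mu\, r(B)
\qquad\text{for all } B\in\RR^{p\times n}.
\end{equation}

BSW compare the criterion at $\wh A$ and at $B$. This produces the cross term
$\langle PE,X\wh A-XB\rangle$, which they bound through the nuclear norm and then absorb
into the other terms. Giraud (2011), Klopp (2011) and Bing and Wegkamp (2019) treat
other penalties and models by controlling the same cross term. A second approach, found
in Xu (2017) and Rigollet and H\"utter (2023), applies perturbation inequalities for
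singular values to the hard thresholding estimator. It gives bounds of the same form,
but not the constants in (\ref{bsw}).

Our aim is to prove (\ref{bsw}) with no cross term, no inequality between matrix norms
and no perturbation theory. Section 2.1 splits $\RR^n$ into two orthogonal subspaces.
On one the error is pure noise, and on the other it is pure signal. Section 2.2 reads
off the rank consistency theorem of BSW. Section 2.3, which depends only on Section 2.1,
proves a sharper form of (\ref{bsw}). Section 3 compares the argument with earlier ones
and identifies the ideas it borrows. The risk bound for Gaussian errors is derived in
Appendix A.

\section{The Rank Selection Criterion, one direction at a time}

\subsection{Methodology}

Let $\wh A$ be any minimizer in (\ref{rsc}). Let $V\subseteq\RR^n$ be its row space, so
that $V^\perp$ is its kernel, and put $\tau=\sqrt\mu$. We write $\|\cdot\|$ for the
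Euclidean norm, and recall that for a matrix $C$ with $n$ columns,
\begin{equation}\label{basis}
\|C\|_F^2=\sum_{i=1}^n\|Cv_i\|^2
\quad\text{for every orthonormal basis } v_1,\dots,v_n \text{ of }\RR^n.
\end{equation}
The estimator keeps the projected data on $V$, where they are large, and discards them
on $V^\perp$, where they are small.

\begin{prop}\label{keep}
Let $v$ be a unit vector. If $v\in V$, then $X\wh Av=PYv$ and $\|PYv\|\ge\tau$.
If $v\in V^\perp$, then $X\wh Av=0$ and $\|PYv\|\le\tau$.
\end{prop}

\begin{proof}
By Pythagoras' theorem, replacing $Y$ by $PY$ changes the criterion by a constant.
For $w\in\RR^p$, the matrix $B=\wh A+(w-\wh Av)v'$ sends $v$ to $w$ and agrees with
$\wh A$ on $v^\perp$. The minimality of $\wh A$ and (\ref{basis}), in a basis containing
$v$, give
\[ \|PYv-X\wh Av\|^2\le\|PYv-Xw\|^2+\mu\{r(B)-r(\wh A)\}. \]
First choose $w$ with $Xw=PYv$. If $v\in V^\perp$, then $\wh Av=0$ and the rank rises by
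at most one, so $\|PYv\|^2\le\mu$. If $v\in V$, then the rows of $B$ lie in $V$ and the
rank does not rise, so $X\wh Av=PYv$. Finally, for $v\in V$ choose $w=0$. The rows of $B$
now lie in $V\cap v^\perp$ and the rank falls, so $\|PYv\|^2\ge\mu$.
\end{proof}

Write $D=X\wh A-XA$ for the error. Since $PY=XA+PE$, the proposition shows that $Dv=PEv$
on $V$ and $Dv=-XAv$ on $V^\perp$. Let $\eps\ge d_1(PE)$, which means that
$\|PEv\|\le\eps$ for all unit vectors $v$. By the triangle inequality,
\begin{align}
\|Dv\|\le\eps\quad\text{and}\quad\|XAv\|&\ge\tau-\eps
 &&\text{for unit } v\in V,\label{on}\\
\|Dv\|=\|XAv\|&\le\tau+\eps
 &&\text{for unit } v\in V^\perp.\label{off}
\end{align}
All the results below follow from these two lines.

\subsection{Estimation of the effective rank}

The following is Theorem 2 of BSW. We write $\wh k=r(\wh A)=\dim V$ and set
$d_0(XA)=\infty$.

\begin{thm}\label{rank}
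If $d_s(XA)>(1+\delta)\tau$ and $d_{s+1}(XA)<(1-\delta)\tau$ for some index $s$ and some
$\delta\in(0,1]$, then $\PP\{\wh k\ne s\}\le\PP\{d_1(PE)\ge\delta\tau\}$.
\end{thm}

\begin{proof}
Suppose that $d_1(PE)<\delta\tau$, and take $\eps=\delta\tau$. The Courant--Fischer
formulas
\[ d_j(XA)=\max_{\dim W=j}\ \min_{v\in W,\,\|v\|=1}\|XAv\|
=\min_{\dim W=n-j+1}\ \max_{v\in W,\,\|v\|=1}\|XAv\| \]
turn (\ref{on}) and (\ref{off}) into $d_{\wh k}(XA)\ge\tau-\eps>d_{s+1}(XA)$ and
$d_{\wh k+1}(XA)\le\tau+\eps<d_s(XA)$. The first forces $\wh k\le s$ and the second
$\wh k\ge s$.
\end{proof}

\subsection{Error bounds for the RSC estimator}

We now sum (\ref{on}) and (\ref{off}) over a basis chosen to suit the competitor $B$.

\begin{thm}\label{main}
Suppose that $d_1(PE)\le\eps<\tau$, and put $\kappa=\max\{1,\,\eps/(\tau-\eps)\}$.
For every $p\times n$ matrix $B$,
\[ \|X\wh A-XA\|_F^2\le\kappa^2\,\|XB-XA\|_F^2
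+\left\{\eps^2+(\tau+\eps)^2\right\}r(B). \]
\end{thm}

\begin{proof}
Let $k=r(B)$. Within any subspace of $\RR^n$, the solutions of $Bv=0$ have codimension
at most $k$. So each of $V$ and $V^\perp$ has an orthonormal basis in which all but at
most $k$ vectors satisfy $Bv=0$. For a basis vector with $Bv=0$, (\ref{on}) and
(\ref{off}) give
\[ \|Dv\|\le\kappa\|XAv\|=\kappa\|(XB-XA)v\|. \]
Of the other basis vectors, at most $k$ lie in $V$, where $\|Dv\|\le\eps$, and at most
$k$ lie in $V^\perp$, where $\|Dv\|\le\tau+\eps$. Square, sum over both bases and use
(\ref{basis}).
\end{proof}

All three assertions of Theorem 7 of BSW follow by substitution.

\begin{cor}\label{oracle}
Let $\theta>0$. On the event $(1+\theta)d_1^2(PE)\le\mu$, inequality (\ref{bsw}) holds.
On the same event,
\begin{equation}\label{tail}
\|X\wh A-XA\|_F^2\le\min_{k\ge0}
\Big\{c^2(\theta)\sum_{j>k}d_j^2(XA)+2c(\theta)\mu k\Big\}
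\end{equation}
and $\|X\wh A-XA\|_F^2\le2c(\theta)\mu\, r(A)$.
\end{cor}

\begin{proof}
Theorem \ref{main} with $\eps=\tau/\sqrt{1+\theta}$ gives (\ref{bsw}), because
$c(\theta)\ge1$ and
\[ \frac{\eps}{\tau-\eps}=\frac{1+\sqrt{1+\theta}}{\theta}\le c(\theta),\qquad
\eps^2+(\tau+\eps)^2\le2\tau^2+3\eps^2=\Big(2+\frac3{1+\theta}\Big)\mu\le2c(\theta)\mu. \]
For (\ref{tail}) it suffices to consider $k\le n$. Take $B=AQ$, where $Q$ projects onto
the span of the first $k$ right singular vectors of $XA$. Then $r(B)\le k$ and
$\|XB-XA\|_F^2=\sum_{j>k}d_j^2(XA)$. For the last assertion take $B=A$.
\end{proof}

\noindent{\sc Remarks.}
(i) When $\mu\ge4d_1^2(PE)$, the choice $\eps=\tau/2$ gives an oracle inequality with
leading constant one:
\[ \|X\wh A-XA\|_F^2\le\min_B\left\{\|XB-XA\|_F^2+\tfrac52\,\mu\, r(B)\right\}. \]
The corresponding constants in (\ref{bsw}), at $\theta=3$, are $25/9$ and $10/3$.
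Moreover, the coefficient of $r(B)$ in Theorem \ref{main} is always below $5\mu$, whereas
$2c(\theta)\mu$ diverges as $\theta\to0$.

(ii) For every $0\le\eps<\tau$, the constant $\kappa^2$ cannot be lowered, whatever the
coefficient of $r(B)$. To see this, let $m=n=p=1$ and $X=1$, so that $\wh A=Y$ if
$|Y|>\tau$ and $\wh A=0$ if $|Y|<\tau$, and take $B=0$. The ratio $(\wh A-A)^2/A^2$
equals $1$ for $E=0$ and $0<A<\tau$. It tends to $\eps^2/(\tau-\eps)^2$ for $E=\eps$ and
$A\downarrow\tau-\eps$. Taking instead $B=A$, $E=-\eps$ and $A\uparrow\tau+\eps$ shows
that the coefficient of $r(B)$ must be at least $(\tau+\eps)^2$. Ours is within a factor
$5/4$ of this value.

(iii) The proof is deterministic, so $\mu$ may depend on the data. It uses only that no
rank one modification of $\wh A$ lowers the criterion.

\medskip
For Gaussian errors we recover the bounds established in the proof of Corollary 8 of BSW.

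\begin{cor}\label{gauss}
Let $X$ be fixed, of rank $q$, and let the entries of $E$ be independent
$N(0,\sigma^2)$. For $\theta,\xi>0$ take
$\mu=(1+\theta)(1+\xi)^2\sigma^2(\sqrt n+\sqrt q)^2$, and denote the right-hand side of
(\ref{tail}) by $R$. Then (\ref{tail}) holds with probability at least
$1-e^{-\xi^2(n+q)/2}$, and
\[ \EE\|X\wh A-XA\|_F^2\le
R+4(1+\theta)c(\theta)\min(n,p)\,\sigma^2(1+\xi^{-1})\,e^{-\xi^2(n+q)/2}. \]
\end{cor}

\section{Comparison with earlier proofs}

The proof of (\ref{bsw}) in BSW bounds the cross term by the duality between the
operator and nuclear norms. It passes from the nuclear norm to the Frobenius norm through
the rank of $X\wh A-XB$. Both steps rest on the singular value decomposition. The
resulting bound still contains the error $\|X\wh A-XA\|_F$ and the random rank $\wh k$.
Two weighted inequalities $2xy\le x^2/a+ay^2$ are then tuned so that the former can be
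absorbed and the latter cancels against the penalty. The form (\ref{tail}) is obtained
from a lemma on the generalized singular value decomposition. Klopp (2011, Theorem 1(iii))
and Bing and Wegkamp (2019, Appendix D) also proceed by duality and absorption. None of
these steps occurs in Proposition \ref{keep} or Theorem \ref{main}. No matrix is
diagonalized, $\wh k$ is never estimated, and the constants are read directly from
(\ref{on}) and (\ref{off}). Singular vectors enter only in (\ref{tail}), whose statement
involves singular values.

The perturbation approach starts from singular value hard thresholding, which coincides
with the RSC fit by the Eckart--Young theorem; see Proposition 1 of BSW. As presented by
Rigollet and H\"utter (2023, Chapter 5), it locates the retained singular values by
Weyl's inequality and compares the estimator with a truncation of the signal. It bounds
their squared Frobenius distance by the rank of the difference times its squared operator
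norm. This approach loses constant factors. For instance, in our notation the bound of
Xu (2017, Theorem 1) has the coefficients $16\tau^2/(\tau-\eps)^2$ and $16\mu$, and so
does not yield (\ref{tail}).

Several of our ingredients are known. The content of Proposition \ref{keep} is the hard
thresholding description just mentioned. Our proof of it adapts the coordinatewise
optimality conditions for $\ell_0$ penalized least squares, as in Blumensath and Davies
(2008). The keep-or-kill view of thresholding is that of Donoho and Johnstone (1994).
Intersecting a subspace with the kernel of a low rank matrix is a classical device in
proofs of the Weyl and Eckart--Young theorems.

The closest earlier argument that we know is in Luo, Han and Zhang (2021, Theorem 1).
They also split the error of a truncated singular value decomposition into noise on the
retained subspace and signal on its complement. Their signal has exact, known rank, and
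they bound the second part using Schatten norm duality and the Eckart--Young--Mirsky
theorem. Their constant $5$ for the squared Frobenius error corresponds to our
$\eps^2+(\tau+\eps)^2$ at $\tau=\eps$. The step added here is to adapt the basis of
\emph{both} subspaces to the kernel of an arbitrary competitor. It charges superfluous
retained directions and discarded signal to disjoint parts of $\|XB-XA\|_F^2$, which is
why $\kappa$ is a maximum of two numbers rather than their sum.

For nuclear norm penalization, oracle inequalities with leading constant one were proved
by Koltchinskii, Lounici and Tsybakov (2011), using convexity. We are not aware of an
earlier statement of Theorem \ref{main} for the rank penalty.

\appendix
\section{Proof of Corollary \ref{gauss}}

We use the following fact (Davidson and Szarek, 2001, Theorem II.13). If $G$ is a
$q\times n$ matrix with independent $N(0,1)$ entries and $\nu=\sqrt n+\sqrt q$, then
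$\PP\{d_1(G)\ge\nu+t\}\le e^{-t^2/2}$ for all $t>0$. Write $P=UU'$, where $U$ has $q$
orthonormal columns. Then $\eps=d_1(PE)=d_1(U'E)$ is distributed as $\sigma d_1(G)$.
Since $\nu^2\ge n+q$, the first claim follows from Corollary \ref{oracle} on taking
$t=\xi\nu$.

For the second claim put $c=c(\theta)$ and $\Delta=\{(1+\theta)\eps^2-\mu\}_+$. Recall
that (\ref{on}) and (\ref{off}) do not require $\eps<\tau$. For a unit vector $v\in V$,
(\ref{on}) gives
\[ (1+\theta)\eps^2-\Delta\le\mu\le(\eps+\|XAv\|)^2
\le(1+\theta/2)\eps^2+c\|XAv\|^2. \]
As $2/\theta\le c$, it follows that $\|Dv\|^2\le\eps^2\le c^2\|XAv\|^2+c\Delta$. Also,
\[ \eps^2+(\tau+\eps)^2\le2\mu+\frac{3(\mu+\Delta)}{1+\theta}\le2c\mu+c\Delta. \]
Summing over the two bases in the proof of Theorem \ref{main}, we find, for every $B$,
\[ \|D\|_F^2\le c^2\|XB-XA\|_F^2+2c\mu\, r(B)+c\{\wh k+r(B)\}\Delta. \]
With $B=AQ$ as in Corollary \ref{oracle}, this gives
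$\|D\|_F^2\le R+2c\min(n,p)\Delta$. Finally, $\nu+t\le(1+\xi^{-1})t$ for $t\ge\xi\nu$,
so
\[ \EE\Delta\le(1+\theta)\sigma^2\int_{\xi\nu}^\infty2(\nu+t)e^{-t^2/2}\,{\rm d}t
\le2(1+\theta)\sigma^2(1+\xi^{-1})e^{-\xi^2(n+q)/2}. \]
This proves the second claim. \qed

\end{document}
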